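# Universal law for the cascade of bridging transitions at chemically nanopatterned walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cylindrical liquid drop of fixed volume at a wall patterned with periodic stripes. Using density functional theory, Pospíšil, Láska and Malijevský found that such a drop grows through first-order bridging transitions. They argued by extrapolation that the sequence is infinite, and reported that it is rounded below a critical wall period. We prove that the sequence is infinite in a sharp-kink model that includes dispersion forces, minimizing over all morphologies, and we determine its asymptotic form. At the $n$th transition the drop widens by one period and its Laplace pressure falls by an amount proportional to $n^{-2}$. The amplitude depends only on the surface tension, the period and Cassie's angle. The law requires a pinning condition, which we prove for almost every wall and for the striped Lennard-Jones wall at all sufficiently small periods. The model therefore has no critical period. We also solve the macroscopic theory for every $n$, and find which transitions survive in a large closed box.

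## I. INTRODUCTION

A drop on a uniform planar wall meets it at Young's angle, which is fixed by the wall–gas and wall–liquid tensions and the liquid–gas tension $\gamma$. If the wall consists of materials with area fractions $\chi_i$ and Young angles $\theta_i$, a large drop adopts Cassie's angle [1],

$$\cos\theta^*=\sum_i\chi_i\cos\theta_i. \tag{1}$$

This law says nothing about how the drop passes from one stripe to the next as it grows.

Pospíšil, Láska and Malijevský [2] addressed that question with density functional theory (DFT), for wet and dry stripes of widths $L_1$ and $L_2$, period $L=L_1+L_2$ and composition $\chi=L_1/L$. They found first-order transitions between drops covering $n$ and $n+1$ wet stripes, with stable drops up to $n=8$. They argued that an infinite wall supports infinitely many transitions of rapidly decreasing strength, but obtained no decay law. For periods below a few molecular diameters they saw only continuous growth, and inferred a critical period $L_c$. Related microscopic studies concern open systems [3] and patterned slits [4].

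Much is known when the wall acts only through a contact energy. Pinning, contact-line jumps and oscillations of the contact angle with volume are classical [5–7], and numerical global minimizers approach Eq. (1) [8]. For smooth patterns the stationary branches have been mapped, including a cusp at a pattern amplitude that depends on drop size [9]. Convergence of global minimizers to the homogenized drop has been proved [10], with a relative energy error almost linear in $L/R$ for a drop of radius $R$ [11]. The bridging transitions, however, appear only at relative order $(L/R)^2$. We know of no derivation of the equilibrium cascade for a wall potential of nonzero range.

Our objectives are: i) to prove that the cascade is infinite and obtain its strength and contact angles; ii) to decide whether it disappears on finely patterned walls; iii) to determine which transitions occur in a large closed system.

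We first state our simplifications. As in Ref. [2], the theory is mean-field, gravity is neglected and the fluid is uniform along the stripes. In addition, the liquid–gas interface is sharp and has a constant tension. The dispersion tail of the wall potential is kept in full, but its exponentially decaying lateral modulation is cut off at an arbitrary height. Our proofs concern this model, not the Rosenfeld functional used in Ref. [2].

## II. MODEL AND SHARP-KINK THEORY

The fluid occupies $z\geq0$. Free energies per unit length and pressures are measured in units of $\gamma$. Let $V(x,z)$ be the $L$-periodic wall potential, $\Delta\rho=\rho_l-\rho_g$, and $v=\Delta\rho\,V/\gamma$. In the sharp-kink approximation [12], a liquid region costs the length of its interface, the integral of $v$ over its area, and the integral of a periodic contact energy $w(x,0)$ over its base. Orient the interface $\Gamma$ with the liquid on its right. The free energy and the liquid area are then

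$$F[\Gamma]=\int_\Gamma(ds+w\,dx),\qquad S=\int_\Gamma z\,dx, \tag{2}$$

where $w(x,z)=w(x,0)+\int_0^zv\,dz'$. With a bar denoting the lateral average, Cassie's law reads $\cos\theta^*=-\bar w(\infty)$.

We write $F(S)$ for the infimum over all families of rectifiable curves that are closed or end on the wall. Multiple drops, bubbles and floating drops are thus included. We also allow self-intersections, although the minimizer will have none.

Except in Sec. III A, we assume:

**(A)** The contact energy is piecewise continuous, and $v$ is bounded and Lipschitz. Above some height, $v$ is a $C^1$ function of $z$ alone, with $v=O(z^{-3})$ and $v'=O(z^{-4})$.

**(B)** $\sup|w|<1$. This gives $0<\theta^*<\pi$ and excludes microscopic wetting layers and voids.

Above the cutoff height, $w-\bar w=B'(x)$ for a periodic function $B$. Let $\eta(z)$ rise smoothly from $0$ at that height to $1$ at a greater height $a$, and put

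$$\mathcal E[\Gamma]=\int_\Gamma\big[ds+w\,dx-d(\eta B)\big]. \tag{3}$$

For complete configurations $\mathcal E=F$. Wherever $\eta>0$, the coefficient of $dx$ is $(1-\eta)w+\eta\bar w$ and that of $dz$ is $-\eta'B$. If $\eta$ rises slowly enough, there is therefore a $\delta>0$ such that every piece of curve, of length $|\Gamma|$, obeys

$$\delta|\Gamma|\leq\mathcal E[\Gamma]\leq2|\Gamma|. \tag{4}$$

For $z\geq a$ the integrand is $ds+\bar w(z)\,dx$.

A *left foot* is a curve from the wall to the line $z=a$, and a *right foot* is a curve from that line to the wall. A foot is *minimal* if it minimizes $\mathcal E$ with both ends free. Minimal feet exist by Eq. (4), periodicity and the Arzelà–Ascoli theorem. They describe the microscopic shape of a contact line on which no lateral force acts. Our pinning condition is:

**(C)** The minimal left foot and the minimal right foot are each unique up to translations by multiples of $L$.

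Finally, define

$$f=\theta-\sin\theta\cos\theta,\qquad g=\sin\theta-\theta\cos\theta=\sin^3\theta-f\cos\theta. \tag{5}$$

Both are positive for $0<\theta<\pi$. A circular arc of radius $R$ and contact angle $\theta$ has chord $c=2R\sin\theta$, area $S=fR^2$ and length $\ell=2R\theta$. Differentiation gives $d\ell=\cos\theta\,dc+dS/R$ and

$$\ell_{cc}=\frac{f\sin\theta}{2gR},\qquad \ell_{cS}=-\frac{\sin^2\theta}{2gR^2},\qquad \ell_{SS}=\frac{\cos\theta}{2gR^3}. \tag{6}$$

From now on $f$ and $g$ are evaluated at $\theta^*$ unless an argument is shown.

## III. RESULTS

### A. Maximum-contrast substrate

We begin with the macroscopic description used in Ref. [2]: a single circular drop, with $v=0$, $w=-1$ on wet stripes and $w=+1$ on dry ones. Here $\cos\theta^*=2\chi-1$, with $0<\chi<1$.

Moving a contact line outward changes $F$ at the rate $\cos\theta+w$ [7], which is negative on wet stripes and positive on dry ones. A minimizer therefore ends at the outer edges of wet stripes. Its chord is $c_n=nL-L_2$, and its free energy is $F_n=\ell(c_n,S)-nL_1+(n-1)L_2$. Hence

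$$F_{n+1}-F_n=\int_{c_n}^{c_n+L}\big[\cos\theta(c,S)-\cos\theta^*\big]\,dc. \tag{7}$$

The balance printed as Eq. (19) of Ref. [2] includes the cost $L_2$ of the added dry stripe but not the gain $L_1$ of the added wet one. Both are needed to recover Cassie's law.

The angle $\theta(c,S)$ increases from $0$ to $\pi$ with $S$ and decreases with $c$. Thus the right side of Eq. (7) has exactly one zero $S_n$, and $S_{n+1}>S_n$. Every $n\geq1$ is stable in turn, and no three of these states ever coexist. Each transition is first-order because $\ell_{cS}<0$. The integrand must change sign at $S_n$, so the two coexisting angles always bracket $\theta^*$.

Let $\bar c_n=c_n+L/2$. The midpoint rule gives $\theta(\bar c_n,S_n)=\theta^*+O(n^{-2})$. By Eq. (6), the pressure falls at $S_n$ by

$$\Delta p_n=\frac{2L\sin^4\theta^*}{g\,\bar c_n^{\,2}}\big[1+O(n^{-2})\big]. \tag{8}$$

### B. Substrates with long-ranged forces

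We now show that the leading term of Eq. (8) holds for a general wall, with no assumption on the morphology. For a drop with pressure $p$ and height $h$, define the apparent angle by $\cos\theta=1-ph$. Let $c$ be its width at $z=a$.

**Theorem.** *Assume (A)–(C). There are a constant $c_0\in[0,L)$ and an increasing sequence $S_n\simeq fn^2L^2/(4\sin^2\theta^*)$ such that, for all sufficiently large $n$:*

*i) For $S_{n-1}<S<S_n$, every equilibrium state is a single sessile drop of width $c_n+o(1)$, where $c_n=c_0+nL$.*

*ii) At $S_n$, drops $n$ and $n+1$ coexist, and the slope of $F(S)$ falls by*

$$\boxed{\;\Delta p_n=\frac{2\sin^4\theta^*}{(\sin\theta^*-\theta^*\cos\theta^*)\,L\,n^2}\,[1+o(1)]\;} \tag{9}$$

*Any kinks between these transitions have size $o(n^{-2})$.*

*iii) The coexisting angles are*

$$\theta=\theta^*\pm\frac{f\sin\theta^*}{2g\,n}+o(n^{-1}), \tag{10}$$

*where the upper sign belongs to the narrower drop.*

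In the proof, $R=(S/f)^{1/2}\to\infty$, and constants may depend on the wall.

**Step 1: a single drop with two short feet.** The Cassie arc, of radius $R$ and angle $\theta^*$, has $F=2fR+O(1)$. Call a configuration *competitive* if its free energy is within $L$ of the infimum. By Eq. (4), its length is $O(R)$.

We use the Wulff–Winterbottom inequality [13]. Suppose curves lie above a horizontal line, are closed or end on it, and enclose with it an area $S'>0$. Then

$$\int(ds-\cos\theta^*dx)\geq2\sqrt{fS'}, \tag{11}$$

with equality only for one circular arc meeting the line at angle $\theta^*$. For self-intersecting curves, this follows by applying the inequality to the level sets of the winding number.

Take any collection of pieces of a competitive configuration that are closed or end at heights $z\leq a$, with $\int z\,dx=S'\geq0$. Apply Eq. (11) above the level $b=\sqrt{RL}$. Replacing $\bar w$ by $-\cos\theta^*$ there changes the energy by $O(1)$, and the strip $z<b$ accounts for an area $O(R^{3/2})$. Therefore

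$$\mathcal E\geq2\sqrt{fS'}+\delta\,(\text{length below }b)-o(R). \tag{12}$$

Now consider the *excursions*, meaning the maximal pieces of curve in $z>a$. Their areas add up to $S-O(R)$. One of them, $\Gamma_0$, must have area $S+o(R^2)$. A larger area is excluded directly by Eq. (12). If the largest area were at most a fixed fraction of $S$ below one, the excursions of positive area could be split into two groups, each with area of order $R^2$. Equation (12) and the strict concavity of the square root would then give an excess energy of order $R$.

It follows that $\Gamma_0$ uses all but $o(R)$ of the energy. The rest of the configuration has length $\ell'=o(R)$, and so does the part of $\Gamma_0$ below $b$.

The curve $\Gamma_0$ cannot be a closed curve lying above $b$, since that costs at least $2\sqrt{\pi S}-o(R)$ and $f<\pi$. After horizontal translation, every subsequential limit of $\Gamma_0/R$ therefore attains equality in Eq. (11). So $\Gamma_0/R$ converges uniformly to the Cassie arc. In particular, $\Gamma_0$ has two ends, $2R\sin\theta^*+o(R)$ apart.

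The area can be adjusted by stretching $\Gamma_0$ according to $z-a\mapsto\lambda(z-a)$. Since $zv$ is bounded, an area change $\Delta S=o(R^2)$ costs $O(|\Delta S|/R)$.

Replace everything except $\Gamma_0$ by two vertical feet, which cost at most $4a$. The area changes by at most $a\ell'+\ell'^2$, so restoring it costs $o(\ell')$. Competitiveness gives

$$\delta\ell'\leq4a+L+o(\ell'),$$

and hence $\ell'=O(1)$.

Any extra curve or loop of bounded length $\ell''$ can now be deleted. This gains at least $\delta\ell''$, while restoring the area costs only $O(\ell''/R)$. A minimizer therefore exists by the Arzelà–Ascoli theorem, and every minimizer consists of $\Gamma_0$ and two feet of bounded length, with no short loops.

**Step 2: the arch.** Let $\varphi$ be the tangent angle. Along $\Gamma_0$, the Euler–Lagrange equation $d\varphi/ds=v-p$ has the first integral

$$\cos\varphi+\bar w(z)-pz=e, \tag{13}$$

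where $e$ is the horizontal force. At heights of order $R$ the curvature is $p+O(R^{-3})$. Convergence to the Cassie arc then forces $pR\to1$ and $e\to0$.

By (B), $|\cos\varphi|<1$ while $pz$ is small. At greater heights $|v|\ll p$, so $\cos\varphi$ increases to $1$ at a single apex. Thus $\Gamma_0$ is a symmetric arch, and the minimizer bounds one drop.

Put $u=\bar w+\cos\theta^*=O(z^{-2})$, $\zeta=pz$ and $\cos\theta=\cos\theta^*+e$. At the apex, Eq. (13) shows that this $\theta$ equals the apparent angle up to $O(R^{-2})$. The width $c$ and the area $A=\int z\,dx$ of the arch satisfy

$$pc=2\int_{pa}^{ph}\cot\varphi\,d\zeta,\qquad p^2A=2\int_{pa}^{ph}\zeta\cot\varphi\,d\zeta, \tag{14}$$

with $\cos\varphi=\cos\theta+\zeta-u(\zeta/p)$.

As $p\to0$, these integrals tend to $2\sin\theta$ and $f(\theta)$, together with their first derivatives in $\theta$ and $\ln p$, uniformly for $\theta$ near $\theta^*$. To see this, split them at a small fixed $\zeta$.

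- Below that value, $|\cos\varphi|$ stays away from $1$. Both $u$ and $p\,\partial_pu=-zv$ are bounded and tend to zero pointwise, so dominated convergence applies.
- Above it, $u(\zeta/p)\to0$ with two derivatives, by (A). Using $\cos\varphi$ as the integration variable fixes the position of the integrable singularity at the apex, and dominated convergence applies again.

The limiting Jacobian is a nonzero multiple of $g$, so $(c,A)$ are coordinates on this family of arches. Let $\Phi(c,A)$ be the arch energy. The first variation gives $d\Phi=e\,dc+p\,dA$. Hence, near the Cassie shape,

$$k\equiv\Phi_{cc}\simeq\frac{f\sin\theta^*}{2gR},\qquad \Phi_{cA}\simeq-\frac{\sin^2\theta^*}{2gR^2},\qquad \Phi_{AA}=\frac{\cos\theta^*+o(1)}{2gR^3}. \tag{15}$$

Let $c^*(A)$ be the width at which $e=0$, and put $\Phi^*(A)=\Phi(c^*(A),A)$ and $p^*=d\Phi^*/dA$. Equations (5) and (15) give

$$\frac{dc^*}{dA}\simeq\frac{\sin\theta^*}{fR},\qquad \frac{dp^*}{dA}\simeq-\frac1{2fR^3}. \tag{16}$$

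**Step 3: locking of the feet.** Let $\tau$ and $A_0$ be the total energy and area of the two minimal feet. Their upper ends can be placed at the separations $c_n=c_0+nL$. Write $\hat S=S-A_0$ and $c^*=c^*(\hat S)$. Joining minimal feet by an arch shows that $F(S)$ is at most

$$\tau+\Phi^*(\hat S)+\frac k2\min_n(c_n-c^*)^2+o(R^{-1}). \tag{17}$$

Conversely, let the feet of a minimizer have total energy $\tau+\Delta\tau$ and total area $A_0+\Delta A$. Here $\Delta\tau\geq0$, and $\Delta A=O(1)$ by Step 1. Then

$$F(S)=\tau+\Delta\tau+\Phi^*(\hat S)+\frac k2(c-c^*)^2[1+o(1)]+O(|\Delta A|/R). \tag{18}$$

Comparison with Eq. (17) gives $\Delta\tau=O(R^{-1})$ and $c-c^*=O(1)$. By compactness and (C), both feet converge to the minimal feet, modulo $L$. Therefore $\Delta A=o(1)$, and $c=c_n+o(1)$ for some integer $n$, which we call the label of the state.

Inserting this into Eq. (18) shows that **expression (17) equals $F(S)$**, and that $|c_n-c^*|\leq L/2+o(1)$. Expanding $p=\Phi_A$ and $e=\Phi_c$ gives

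$$p=p^*(\hat S)+\Phi_{cA}(c_n-c^*)+o(R^{-2}), \tag{19}$$

$$\cos\theta-\cos\theta^*=k(c_n-c^*)+o(R^{-1}). \tag{20}$$

**Step 4: the transitions.** Since $c^*$ increases with $S$, every large label occurs. Labels $n$ and $n+1$ compete only in a window where $c^*=c_n+L/2+o(1)$.

Take a minimizer at $S$, with width $c$ and foot area $A_{\rm f}$. Keeping its feet and changing only its arch gives, for nearby $S'$,

$$F(S')\leq F(S)+\int_S^{S'}\Phi_A(c,t-A_{\rm f})\,dt. \tag{21}$$

Suppose that this state has label $n+1$, while a minimizer at $S'>S$ in the same window has label $n$. Adding Eq. (21) to its counterpart for the second state yields

$$\int_S^{S'}\big[\Phi_A(c,t-A_{\rm f})-\Phi_A(c',t-A_{\rm f}')\big]\,dt\geq0.$$

But the integrand equals $L\Phi_{cA}[1+o(1)]<0$. The label therefore changes exactly once, at a point $S_n$. Limits of minimizers are minimizers, so both labels occur there.

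Apply Eq. (21) in both directions and let $S'\to S$. This shows that the left and right derivatives of $F$ are the largest and smallest pressures among the minimizers at $S$, as in related isovolumetric problems [14]. By Eq. (19), they differ by $L|\Phi_{cA}|[1+o(1)]$ at $S_n$ and by $o(R^{-2})$ elsewhere.

Substituting $R\simeq nL/(2\sin\theta^*)$ gives the stated form of $S_n$ and Eq. (9). Equation (20), with the two widths lying $L/2+o(1)$ on either side of $c^*$, gives Eq. (10). ∎

The wall potential enters Eqs. (9) and (10) only through $\theta^*$. For a neutral wall, $\theta^*=\pi/2$, the chemical potential jumps by $2\gamma/(\Delta\rho\,Ln^2)$ and the angle by $\pi/(2n)$. The weakening noticed in Ref. [2] is thus algebraic. The change of shape does not fade, since the jump in width tends to a full period.

### C. Impact of periodicity

A critical period would require (C) to fail for all fine patterns. We show that it holds both generically and for the wall potential of Ref. [2].

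Suppose the contact energy is continuous. A minimal left foot leaves the wall at the local Young angle, $\cos\varphi=-w(x_0,0)$, and obeys $d\varphi/ds=v$. By Eq. (4), it does not return to the wall and it stops on first reaching $z=a$. Since $v$ is Lipschitz, the foot is determined by its contact point $x_0$. Right feet are treated in the same way.

**Generic walls.** We use a convexity argument of the type introduced by Mañé [15]. Let $q=2\pi/L$, and add a small term $t_1\cos qx+t_2\sin qx$ to the contact energy. By Eq. (3), the energy of a left foot changes by

$$-(t_1\sin qx_0-t_2\cos qx_0)/q.$$

The minimal energy is thus a concave function of $(t_1,t_2)$, and is differentiable almost everywhere. At a point of differentiability, all minimal feet share the values of $\sin qx_0$ and $\cos qx_0$, and so coincide modulo $L$. Hence, *for every $L$, condition (C) holds for almost every $(t_1,t_2)$.*

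**The Lennard-Jones wall.** Take the potential of Ref. [2], with energy parameter $\varepsilon_w$, diameter $\sigma$, wall density $\rho_w$ and any $0<\chi<1$. Let the liquid approach the solid to a distance $z_0>0$, with a uniform contact energy $-\cos\theta_0$. Cut off the modulation smoothly at a fixed height. The averaged wall does not depend on $L$, and we assume that it satisfies (B).

Integrating the $r^{-6}$ attraction over the stripes gives the coefficient of $\cos mqx$ in $V$:

$$V_m(z)=-2\varepsilon_w\rho_w\sigma^6\,\frac{\sin\pi m\chi}{m}\,(mq)^2\int_{z_0+z}^\infty\frac{K_2(mqt)}{t^2}\,dt, \tag{22}$$

where $K_2$ is a modified Bessel function. Its large-argument form shows that, as $L\to0$,

$$v-\bar v=-q\epsilon\,\big[e^{-qz}\cos qx+r(x,z)\big], \tag{23}$$

$$\epsilon=\sqrt{2\pi}\,\frac{\Delta\rho\,\varepsilon_w\rho_w\sigma^6\sin\pi\chi}{\gamma\,q^{1/2}z_0^{5/2}}\,e^{-qz_0}. \tag{24}$$

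Here $r$ and $q^{-1}\partial_xr$ are $O(e^{-qz})$ and tend to zero at fixed $qz$. Conditions (A) and (B) therefore hold for small $L$, with $a$ independent of $L$.

Consider the solution $x=X(z)$ of the foot equation that starts from $x_0$ at the angle $\theta_0$. Along it,

$$e(z)\equiv\cos\varphi+\bar w=-\int_0^z(v-\bar v)\,dz'=O(\epsilon).$$

Hence $\sin\varphi$ stays away from zero. Since $q\epsilon\to0$, Gronwall's inequality gives $\partial X/\partial x_0=1+o(1)$ on $[0,a]$. For $z=O(1/q)$ we also have $X=x_0+z\cot\theta_0+o(1/q)$. Dominated convergence now yields

$$\frac{e(a)}{\epsilon}\to\operatorname{Re}\frac{e^{iqx_0}}{1-i\cot\theta_0}=-\sin\theta_0\,\sin(qx_0-\theta_0), \tag{25}$$

uniformly and together with the derivative in $qx_0$.

Young's condition removes the boundary term at the wall, so the energy of this foot has the derivative $e(a)\,\partial X(a)/\partial x_0$. By Eq. (25), this derivative has exactly two simple zeros per period, and only one is a minimum. Every minimal left foot belongs to this family, and the right feet are mirror images. Thus *the theorem holds for this wall at all sufficiently small $L$.*

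**Why fine patterns appear to round the transitions.** The crossover can be followed explicitly for a single circular drop with $v=0$ and $w=-\cos\theta^*-\epsilon\cos qx$. Minimizing over the position of the drop leaves

$$\ell(c,S)-c\cos\theta^*-\frac{\epsilon L}{\pi}\left|\sin\frac{\pi c}{L}\right|. \tag{26}$$

This function has a concave corner at every positive multiple of $L$, where it cannot be minimal. The minimizing $c$ increases with $S$, so it jumps across every such multiple, for any $\epsilon>0$. These jumps connect the two symmetric families of drops known from Ref. [9].

To leading order in $1/n$, the coexisting widths are $nL\pm YL/2$. Stationarity of Eq. (26) gives

$$Y=\frac{n}{n_\times}\cos\frac{\pi Y}{2},\qquad n_\times=\frac{f\sin^2\theta^*}{2g\epsilon}, \tag{27}$$

with $0<Y<1$. The pressure jump is $Y$ times Eq. (9). Transitions with $n\ll n_\times$ are therefore suppressed by the factor $n/n_\times$. The mechanism is that of Joanny and de Gennes [5]: the stiffness $k$ of the drop vanishes as $1/n$, so any pinning eventually dominates.

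Equation (24) suggests that $n_\times$ grows like $e^{2\pi z_0/L}$ for the Lennard-Jones wall. This last statement is an estimate rather than a proof. It would explain an apparent $L_c$ in a box holding only about fifteen stripes.

### D. Impact of system size

In a closed box the drop also exchanges particles with its vapour. We use the standard quadratic form for the vapour free energy [16] and minimize

$$G(S)=F(S)+\frac{(S_{\rm tot}-S)^2}{2K} \tag{28}$$

over $S\geq0$. Here

$$S_{\rm tot}=\frac{L_xL_z(\rho_{\rm av}-\rho_g)}{\Delta\rho},\qquad K=\frac{\gamma L_xL_z\rho_g^2\kappa_g}{(\Delta\rho)^2},$$

$\rho_{\rm av}$ is the mean density and $\kappa_g$ is the compressibility of the gas. The box is periodic in $x$. We ignore its lid and let $L_x\to\infty$ at fixed $L_z/L_x$.

The two ends of the cascade follow from the known arguments for droplet evaporation and for shape changes in a periodic box [16,17].

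To leading order, $F=2\sqrt{fS}$. With $y=S/S_{\rm tot}$, a drop lowers $G$ when

$$4K\sqrt f\,S_{\rm tot}^{-3/2}<2y^{1/2}-y^{3/2}.$$

This first happens at $y=2/3$, where the radius obeys $R^3=2K/f$. Below this threshold $S=0$, since the bound $F\geq\delta\sqrt{2\pi S}$ also excludes small drops.

At the other end, an interface winding around the box above the level $b$ costs at least $L_x(1-\cos\theta^*)-o(L_x)$, and a flat slab attains this value. For configurations without such an interface, Step 1 is unchanged. The slab thus takes over at $2fR=L_x(1-\cos\theta^*)$. The drop still fits in the box at that point, because $\sin\theta^*<\theta^*$ and, for obtuse angles, $f>1-\cos\theta^*$. Consequently,

$$n_{\min}\simeq\frac{2\sin\theta^*}{L}\left(\frac{2K}{f}\right)^{1/3},\qquad n_{\max}\simeq\frac{L_x}{L}\,\frac{\sin\theta^*(1-\cos\theta^*)}{f}. \tag{29}$$

Equation (17) determines what happens in between. Fix $\nu>0$ and let $(1+\nu)n_{\min}\leq n\leq(1-\nu)n_{\max}$. Define $G_0$ by replacing $F$ with $\tau+\Phi^*(\hat S)$ in Eq. (28). Since $K\leq fR^3/2$, Eq. (16) gives $G_0''\geq1/(2K)$ in this range.

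Choose $S_{\rm tot}$ so that $G_0$ is minimal where $c^*=c_n$. At that point $G=G_0+o(R^{-1})$. Any state with another label lies a distance at least of order $R$ away in $S$. It therefore costs an extra amount at least of order $R^2/K\geq2/(fR)$. So *no label is skipped*.

The equilibrium $S$ is nondecreasing in $S_{\rm tot}$, because the two are coupled only through $-SS_{\rm tot}/K$. It cannot rest at a concave kink of $F$, so it jumps across each $S_n$.

The coexisting states satisfy $S'-S=K(p-p')$ and

$$p'-p=L\Phi_{cA}+\Phi_{AA}(S'-S)+o(R^{-2}).$$

Eliminating $S'-S$ gives

$$\Delta p_n\simeq\frac{2\sin^4\theta^*}{gLn^2}\left[1+\frac{f\cos\theta^*}{4g}\left(\frac{n_{\min}}{n}\right)^3\right]^{-1}. \tag{30}$$

The bracket is positive, since Eq. (5) gives $g>f|\cos\theta^*|$ for obtuse angles.

The number of transitions thus grows in proportion to $L_x$, but the first one moves to $n_{\min}\propto L_x^{2/3}$. Any given transition $n\to n+1$ is eventually removed from the equilibrium phase diagram by evaporation. This amends the picture of the thermodynamic limit proposed in Ref. [2].

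For a neutral wall, $n_{\max}\simeq2L_x/(\pi L)$. This gives $3.8$ and $7.6$ for six and twelve periods, where the largest stable drops in Ref. [2] cover four and eight stripes. The agreement is only indicative, since those systems are small and contain wetting layers.

## IV. SUMMARY AND CONCLUDING REMARKS

We have proved that, in the sharp-kink model, a drop on a striped wall grows through infinitely many first-order transitions. Their strength and the coexisting angles obey the universal laws (9) and (10), with or without dispersion forces. The required pinning holds generically, and for the striped Lennard-Jones wall at all sufficiently small periods, so the model has no critical period. In a large closed box the cascade occupies the window (29), and its strength is given by Eq. (30).

We close with two remarks on the scope of these results.

First, condition (B) excludes the wetting layers and voids seen in the DFT profiles. Walls with strong local contrast are covered only by the macroscopic solution of Sec. III A, and nothing is claimed for completely wet walls. We expect Eq. (9) to hold in DFT as well, because its derivation needs only a nearly circular arch and two pinned feet of bounded size. We have not proved this. A direct test would be to follow $n^2\Delta p_n$ in wider boxes at a period below the reported $L_c$.

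Second, we have imposed uniformity along the stripes and neglected fluctuations, which round the transitions of a finite drop. Long pinned ridges are also known to be unstable along their axis when the contact angle exceeds $\pi/2$ [18]. This corresponds to $\Phi_{AA}<0$ in Eq. (15). For hydrophobic walls, our results therefore describe ridges short enough to remain cylindrical.
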